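# Polynomial-Size Quantum Circuits for Querying Causality of Multiloop Scattering Amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The causal configurations of a multiloop Feynman diagram are the acyclic orientations of its reduced graph. Existing quantum algorithms reach their uniform superposition by amplitude amplification, which can take exponentially many iterations. For every topology with $n$ edges, we construct a circuit that prepares this state with $\tilde O(n^{5/2})$ gates, depth $\tilde O(n^{3/2})$ and $\tilde O(n)$ qubits. The dependence on the inverse error is polylogarithmic. Neither a list of subloops nor the number of solutions is needed. The construction also estimates that number to relative error $\eta$ with $\tilde O(n^3/\eta)$ gates.

## 1 Introduction

Precise predictions for colliders require scattering amplitudes with many loops. The loop-tree duality (LTD) [1] writes them in a manifestly causal form [2,3], to which only acyclic momentum flows contribute. Refs. [4,5] assigned a qubit to each edge and obtained the superposition of these causal configurations with a modified Grover algorithm. The oracle was later simplified with multicontrolled Toffoli gates [6] and optimized by clique partitions [7]. A heuristic variational method was proposed in Ref. [8]. A better oracle does not reduce the number of Grover iterations, which can be exponential in the loop order.

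On the classical side, Guo and Mousa [9] and Arenas and Schild [10] recently showed how to sample and approximately count acyclic orientations in polynomial time. For diagrams with $n$ edges and bounded valence, their spectral gaps give mixing-time bounds of $\tilde O(n^4)$ and $\tilde O(n^5)$ steps, respectively. These algorithms return samples rather than a coherent state. One can try to feed them into generic state-generation methods [11,12], as has been done for spanning trees [13]. With the known gap bounds, however, a quantized walk spends at least of order $n^{3/2}$ steps on each reflection, and annealing requires a growing number of reflections.

In this paper the entire preparation takes $\tilde O(n^{3/2})$ walk steps, each of nearly linear size. We use the weighted flags of Leake, Lindberg and Oveis Gharan [14], the local inequality of Ref. [10], and the burning bijection of Cori and Le Borgne [15]. The new ingredients are an annealing path along which both the gap and the speed are controlled, a walk step that updates half of a flag at once, and a readout that leaves no auxiliary register entangled with the edges.

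## 2 LTD framework

A causal LTD integrand is a sum of products of causal propagators $1/\lambda_p^\pm$, where $\lambda_p^\pm=\sum_{i\in p}q_{i,0}^{(+)}\pm k_{p,0}$ combines on-shell and external energies. Propagators joining the same two vertices must flow in the same direction, so they are merged into one edge [3]. The result is a connected simple graph $G$ with $V\ge2$ vertices and $n$ edges, whose loops are called eloops.

A string $x\in\{0,1\}^n$ specifies an orientation of $G$. Of the $N=2^n$ orientations, let $r$ be acyclic. The state sought in Refs. [4–7] is
$$
|w\rangle=\frac1{\sqrt r}\sum_{x\ \text{acyclic}}|x\rangle .
$$

Amplitude amplification from the uniform superposition takes $\Theta(\sqrt{N/r})$ iterations. Consider the ladder with $L$ eloops and $n=3L+1$ edges. Each eloop adds a three-edge path across an existing edge, and seven of its eight orientations are allowed. Thus $r=2\cdot7^L$, and the iteration count grows as $(8/7)^{L/2}$. For a complete graph, $r=V!$ while $N=2^{V(V-1)/2}$.

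## 3 Causal configurations in a quantum computer

We count one- and two-qubit gates, with unrestricted connectivity and no quantum random-access memory. The notation $\tilde O$ hides powers of the logarithms of $n$ and of the inverse error.

**Theorem 1.** *For every $G$ and $0<\epsilon<1/2$ there is a circuit $\mathcal U$ with $\tilde O(n^{5/2})$ gates, depth $\tilde O(n^{3/2})$ and $\tilde O(n)$ qubits such that, for some phase $\alpha$,*
$$
\big\|\,\mathcal U|0\rangle-e^{i\alpha}|w\rangle|0\rangle\big\|\le\epsilon .
$$
*A deterministic classical algorithm constructs $\mathcal U$ in time polynomial in $n$ and $\log(1/\epsilon)$.*

**Corollary 2.** *For $0<\eta<1$, the number $r$ can be estimated to relative error $\eta$, with probability at least $3/4$, using $\tilde O(n^3/\eta)$ gates.*

### 3.1 Encoding by flags

Join a new vertex $o$ to every vertex of $G$. The resulting graph $\hat G$ has $m=n+V\le 2n+1$ edges. The causal configurations of $G$ correspond to the acyclic orientations of $\hat G$ whose only source is $o$.

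Start with every vertex of $\hat G$ in its own block, and merge two adjacent blocks at a time. Let $F_i$ be the set of edges inside blocks after $i$ merges. The sequence
$$
F=(\emptyset=F_0\subset F_1\subset\dots\subset F_V)
$$
is a *flag*. Write $A_i=|F_i|$ and $\Delta_i=A_i-A_{i-1}\ge1$, so that $A_V=m$. The edges in $F_i\setminus F_{i-1}$ have *level* $i$, and the state $|F\rangle$ stores the level of each edge.

For $1\le i<V$, an *$i$-fibre* consists of the flags that share all $F_j$ with $j\ne i$. Once the blocks of $F_{i-1}$ are contracted, the edges of $F_{i+1}\setminus F_{i-1}$ form two or three parallel classes. The set $F_i$ adds one of these classes.

Moves within fibres connect all flags. Indeed, an edge of level $k>1$ is brought to level $k-1$ by a move in the $(k-1)$-fibre. Any edge can therefore be brought to level one, after which we contract it and use induction.

For $0\le s\le1$, define
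$$
g_s(t)=t^s(m-t)^{1-s},\qquad
\mu_s(F)=\frac1{Z(s)}\,\frac{\prod_{i=1}^{V}\Delta_i}{\prod_{i=1}^{V-1}g_s(A_i)},\qquad
|\psi_s\rangle=\sum_F\sqrt{\mu_s(F)}\,|F\rangle, \tag{1}
$$
where $Z(s)$ normalizes $\mu_s$. The two endpoints are
$$
\mu_0(F)=\prod_{i=1}^V\frac{\Delta_i}{m-A_{i-1}},\qquad
\mu_1(F)=\frac{m}{Z(1)}\prod_{i=1}^V\frac{\Delta_i}{A_i}. \tag{2}
$$
The first is the law obtained by repeatedly merging along a uniformly random edge between different blocks, and $Z(0)=m$. The second is the distribution proposed in Ref. [14]. We will prepare $|\psi_0\rangle$, carry it to $|\psi_1\rangle$, and convert that state to $|w\rangle$.

The path is an exponential family, $\mu_s\propto\mu_0\,e^{s\Phi}$, with
$$
\Phi(F)=\sum_{i=1}^{V-1}\phi(A_i),\qquad \phi(t)=\ln\frac{m-t}{t}.
$$
Set $\Lambda=1+\ln m$, so that $|\Phi|\le m\Lambda$. Expectations and variances below refer to $\mu_s$.

### 3.2 Gap and speed of the path

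Fix $0<s<1$ and write $g=g_s$. For $1\le i<V$, put
$$
\beta_i=\frac{\Delta_i\,g(A_{i+1})}{(\Delta_i+\Delta_{i+1})\,g(A_i)},\qquad
\gamma_i=\frac{\Delta_{i+1}\,g(A_{i-1})}{(\Delta_i+\Delta_{i+1})\,g(A_i)},\qquad
\delta_i=1-\beta_i-\gamma_i .
$$
Strict concavity of $g$ gives $\delta_i>0$.

**Lemma 3.** *Let $h$ be a real function of the flag, and let each $z_i$ be constant on $i$-fibres. Then*
$$
\operatorname{Var}h\le\sum_{i=1}^{V-1}\mathbb E\!\left[\frac{(h-z_i)^2}{\delta_i}\right]. \tag{3}
$$

*Proof.* The argument up to Eq. (5) is that of Arenas and Schild [10, Sec. 4], who use a quadratic $g$. We reproduce it to show that it applies to $g_s$.

Let $U_i$ take the unweighted average over an $i$-fibre, and define
$$
\rho_i=\frac{g(A_i)}{\Delta_i\Delta_{i+1}},\qquad D_if=\rho_i(f-U_if),\qquad D=\sum_iD_i .
$$
The product $\mu_s\rho_i$ is constant on each $i$-fibre. Hence $D_i$ is self-adjoint and positive semidefinite in $L^2(\mu_s)$, and $\mathbb E[z_iD_if]=0$. By connectivity, the kernel of $D$ consists of the constants.

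If $|i-j|\ge2$, the choices of $F_i$ and $F_j$ form a Cartesian product on which $\mu_s\rho_i\rho_j$ is constant. On this product $U_i$ and $U_j$ are commuting orthogonal projections. It follows that $\mathbb E[D_if\,D_jf]\ge0$.

For neighbouring indices, the claim is
$$
\mathbb E\big[\beta_i(D_if)^2+\gamma_{i+1}(D_{i+1}f)^2+2D_if\,D_{i+1}f\big]\ge0. \tag{4}
$$
Fix all members of the flag except $X=F_i$ and $Y=F_{i+1}$. Put
$$
a=|X|-A_{i-1},\qquad b=|Y|-A_{i-1},\qquad c=A_{i+2}-A_{i-1}.
$$
Let $x=U_{i+1}f$, which depends only on $X$, and $y=U_if$, which depends only on $Y$. Subtract a constant from $f$ so that $\sum_Xx=0$. All factors of $g$ cancel, and the contribution to (4) is a positive multiple of $\sum_{X\subset Y}Q$, where
$$
\begin{aligned}
Q&=\frac{c-b}{b(b-a)}(f-y)^2+\frac{a}{(c-a)(b-a)}(f-x)^2+\frac{2}{b-a}(f-y)(f-x)\\
&=\frac{(c+b-a)\,[cf-(c-a)y-bx]^2}{cb(c-a)(b-a)}+\frac{2y}{b}(f-y)+\frac{2x}{c-a}(f-x)
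+\frac1c\Big[\frac{c-b}{c-a}x^2+\frac ab y^2-2xy\Big].
\end{aligned}
$$
In the second line, the first term is nonnegative. The second sums to zero at fixed $Y$, and the third sums to zero at fixed $X$.

For the last term, let $d_X$ count the sets $Y\supset X$, and let $S_Y=\sum_{X\subset Y}x$. The sets $X\setminus F_{i-1}$ with $X\subset Y$ partition $Y\setminus F_{i-1}$, and any two distinct $X$ lie in exactly one $Y$. Therefore
$$
\sum_{X\subset Y}a=b,\qquad \sum_{Y\supset X}(c-b)=(d_X-1)(c-a),\qquad \sum_YS_Y^2=\sum_X(d_X-1)x^2 .
$$
The last term thus sums to $c^{-1}\sum_Y(y-S_Y)^2\ge0$, which proves (4). Expanding $(Df)^2$ now gives
$$
\mathbb E[(Df)^2]\ge\sum_i\mathbb E[\delta_i(D_if)^2]. \tag{5}
$$

We finish with the standard duality argument for inequalities of Brascamp–Lieb type [16]. Choose $f$ with $Df=h-\mathbb Eh$. By Cauchy–Schwarz and (5),
$$
\operatorname{Var}h=\sum_i\mathbb E[(h-z_i)D_if]\le\Big(\sum_i\mathbb E\frac{(h-z_i)^2}{\delta_i}\Big)^{1/2}(\operatorname{Var}h)^{1/2}.\qquad\square
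$$

Let $P_i$ be the projector onto the span of the restrictions of $|\psi_s\rangle$ to the $i$-fibres. Under the identification $h\mapsto\sum_F\sqrt{\mu_s(F)}\,h(F)|F\rangle$, it is the conditional expectation over an $i$-fibre. The Hamiltonian
$$
H_s=\sum_{i=1}^{V-1}(1-P_i)
$$
has the unique ground state $|\psi_s\rangle$, with zero energy. The projectors $P_i$ and $P_j$ commute for $|i-j|\ge2$.

**Lemma 4.** *For $0<s<1$ and $\bar s=\min(s,1-s)$,*
$$
\operatorname{gap}(H_s)\ge\frac{\bar s}{5m^2},\qquad \operatorname{Var}\Phi\le\frac{8m\Lambda^2}{\bar s}. \tag{6}
$$

*Proof.* Fix a flag and an index $i$. Let $t$ equal $A_{i-1}$ with probability $\Delta_{i+1}/(\Delta_i+\Delta_{i+1})$, and $A_{i+1}$ otherwise. The variables $\xi=t/A_i$ and $\zeta=(m-t)/(m-A_i)$ both have mean one. Hence $\delta_i$ is the mean of the left side of the refined Young inequality [17],
$$
s\xi+(1-s)\zeta-\xi^s\zeta^{1-s}\ge\bar s\,(\sqrt\xi-\sqrt\zeta)^2 .
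$$
For $s\le1/2$ this is the arithmetic–geometric mean inequality $2s\sqrt{\xi\zeta}+(1-2s)\zeta\ge\xi^s\zeta^{1-s}$. The other case is symmetric.

Keep only the outcome $t=A_{i-1}$, whose probability is at least $1/(2\Delta_i)$. For this outcome $\zeta\ge1$ and $\xi/\zeta=e^{-u}$, where $u=\phi(A_{i-1})-\phi(A_i)$. Since $1-e^{-u/2}\ge u/(2+u)$,
$$
\delta_i\ge\frac{\bar s}{2\Delta_i}\Big(\frac{u}{2+u}\Big)^2 . \tag{7}
$$
When $i=1$ we have $u=\infty$, and the ratio is read as one.

The bound $|\phi'|\ge4/m$ gives $u\ge4\Delta_i/m$, and hence $u/(2+u)\ge2\Delta_i/(3m)$. It follows that $\delta_i\ge\bar s/(5m^2)$. Taking $z_i=P_ih$ in (3) proves the gap bound.

For the variance, take $h=\Phi$ and $z_i=\Phi-\phi(A_i)+\phi(A_{i-1}+1)$, which does not depend on $F_i$. The function $\phi$ is decreasing, and $|\phi|\le\ln m$ on $[1,m-1]$. Thus
$$
|\Phi-z_i|\le\min(u,2\ln m)\le2\Lambda\,\frac{u}{2+u}.
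$$
By (7), the $i$-th integrand in (3) is at most $8\Lambda^2\Delta_i/\bar s$. The result follows from $\sum_i\Delta_i\le m$. $\square$

These bounds give a schedule that depends on the graph only through $m$. Set
$$
K=\lceil6\Lambda\sqrt m\,\rceil,\qquad s_j=\frac{j^2}{2K^2},\qquad s_{2K-j}=1-s_j\qquad(0\le j\le K).
$$

**Lemma 5.** *Consecutive states satisfy $\langle\psi_{s_j}|\psi_{s_{j+1}}\rangle\ge e^{-1/8}$. Moreover, for $0\le j\le K$, the gaps of $H_{s_j}$ and $H_{s_{2K-j}}$ are at least*
$$
\Gamma_j=\Gamma_{2K-j}=\frac{\max(j,1)^2}{20m^2K^2}.
$$
*Consequently,*
$$
\sum_{j=0}^{2K}\Gamma_j^{-1/2}=O(mK\log K)=O(m^{3/2}\log^2m). \tag{8}
$$

*Proof.* The bounds (6) are symmetric under $s\leftrightarrow1-s$, so it suffices to treat the first half of the schedule. Since $(\ln Z)''=\operatorname{Var}\Phi$, for $s<s'$ we have
$$
\langle\psi_s|\psi_{s'}\rangle=\frac{Z(\frac{s+s'}2)}{\sqrt{Z(s)Z(s')}}\ge\exp\Big(-\frac{(s'-s)^2}{8}\max_{[s,s']}\operatorname{Var}\Phi\Big). \tag{9}
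$$
For $1\le j<K$, Lemma 4 gives
$$
(s_{j+1}-s_j)^2\max\operatorname{Var}\Phi\le\frac{4(2j+1)^2m\Lambda^2}{j^2K^2}\le1 .
$$
For $j=0$, the same bound follows from $\operatorname{Var}\Phi\le(m\Lambda)^2$ and $s_1\le1/(72m\Lambda^2)$.

Lemma 4 gives the gaps for $j\ge1$, with a factor of two to spare. For $j=0$, the largest and smallest values of $\mu_0/\mu_{s_1}$ differ by a factor of at most $e^{2s_1m\Lambda}<2$. Apply (3) at $s_1$, with $z_i$ equal to the conditional expectation of $h$ under $\mu_0$. Changing the measure on both sides loses at most this factor. $\square$

The gap bound deteriorates near both ends of the path. Eq. (8) shows that the total cost nevertheless exceeds that of the most expensive stage by only a logarithm.

### 3.3 Quantum annealing algorithm

Call a Boolean circuit of size $\tilde O(n)$ and polylogarithmic depth a *round*. We use three standard facts.

1. Sorting, parallel table look-up, prefix sums and connected components on $O(n)$ words each take one round. A sorting network simulates each step of the corresponding parallel algorithm [18].
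2. A round can be performed reversibly without garbage. A sequence of $O(n)$ rounds can be performed in this way using $O(n^{\log_35})\le O(n^{3/2})$ rounds and $\tilde O(n)$ qubits. A bijection computable in both directions can be applied in place at the same cost [19].
3. A uniform superposition over $\{1,\dots,k\}$, with $k\le m$ held in a register, takes polylogarithmically many gates. So does a two-qubit state whose amplitudes are elementary functions of $O(\log n)$ stored bits.

**Initial state.** Suppose that the levels below $i$ have been assigned. Prepare an auxiliary register in the uniform superposition of the edges outside $F_{i-1}$. Assign level $i$ to all edges joining the same two blocks as the selected edge.

For each resulting $F_i$, the auxiliary register holds the uniform superposition of the $\Delta_i$ edges of level $i$. Undo that superposition. The branch has then acquired the amplitude $\sqrt{\Delta_i/(m-A_{i-1})}$. By (2), $V$ such steps prepare $|\psi_0\rangle$ in $\tilde O(n)$ rounds.

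**Walk step.** Let $\Pi_{\rm o}$ and $\Pi_{\rm e}$ be the products of the $P_i$ with odd and even $i$. We show that a phase conditioned on either projector costs $\tilde O(1)$ rounds. Consider $\Pi_{\rm o}$, the other case being the same.

Group the levels into windows $\{i,i+1\}$ with $i$ odd, leaving any unpaired level on its own. We must find, for every edge, the blocks of $F_{i-1}$ containing its endpoints.

To do so, bisect the list of windows recursively. For each range, keep only the edges in that range, with endpoints labelled by the blocks just below it. The lower half inherits these labels. The upper half obtains its labels by contracting the components formed by the edges of the lower half. Ranges at the same recursion depth have disjoint edge sets, so one connected-components computation handles all of them. There are $O(\log n)$ depths.

Sorting by endpoint labels now identifies the two or three parallel classes in every window. This computation uses only the windows to which the edges belong. Number the classes in each window by their first edge. We can then replace the flag, in place, by the window assignment together with one class number per window.

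Under $\mu_s$, the class numbers are independent given the window assignment. In a window with $k$ edges, a class of size $a$ has probability proportional to
$$
\frac{a(k-a)}{g_s(A_{i-1}+a)} .
$$
Apply the inverse of the corresponding two-qubit preparation in every window. Apply the phase if all the class registers are zero, and reverse the preceding operations. This is the required conditional phase.

**Phase on the ground state.** We use the detectability lemma [20]. It states that if a sum of projectors has ground energy zero and gap at least $\Gamma$, and each projector commutes with all but $d$ others, then the product of their complements, in any order, has squared norm at most $(1+\Gamma/d^2)^{-1}$ on the complement of the ground space. Here $d=2$, so at $s=s_j$,
$$
\big\|\Pi_{\rm e}\Pi_{\rm o}-|\psi_s\rangle\langle\psi_s|\big\|^2\le(1+\Gamma_j/4)^{-1}.
$$

By Jordan's lemma, the walk $(2\Pi_{\rm e}-1)(2\Pi_{\rm o}-1)$ fixes $|\psi_s\rangle$ and the common kernel of the two projectors. All its other eigenphases have modulus at least $2\arctan(\sqrt{\Gamma_j}/2)$.

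Phase estimation therefore detects the eigenvalue one with $\tilde O(\Gamma_j^{-1/2})$ walk steps [21]. Conditioning also on $\Pi_{\rm o}$ excludes the common kernel. Applying a phase and undoing the estimation implements any selective phase on $|\psi_{s_j}\rangle$ in $\tilde O(\Gamma_j^{-1/2})$ rounds.

**Annealing.** If two states have overlap bounded below by a constant, fixed-point amplitude amplification maps one to the other, up to a global phase and error $\epsilon'$, using $O(\log(1/\epsilon'))$ selective phases on the two states [22]. Apply this to consecutive states in the schedule, as in Ref. [12]. By Lemma 5, we reach $|\psi_1\rangle$ in $\tilde O(n^{3/2})$ rounds.

### 3.4 From flags to causal configurations

Measuring a flag would not produce a coherent state on the edges. We instead attach a superposition of edge orderings, chosen so that it factors out after decoding.

Let $\sigma$ be a total order on the edges of $\hat G$. Call a flag *$\sigma$-descending* if, for every $i$, the least edge of $F_i$ is not in $F_{i-1}$.

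**Lemma 6.** *For every $\sigma$ there is a bijection between the $\sigma$-descending flags and the causal configurations. With $\sigma$ as an input, both directions take $O(n)$ rounds.*

*Proof.* A spanning tree has *no broken circuit* (NBC) if no edge outside it is the least edge of the cycle that it closes. List the edges of a spanning tree as $b_1>\dots>b_V$, and merge along them in this order. An edge outside the tree has level $i$ exactly when $b_i$ is the least tree edge on its cycle. The tree is therefore NBC exactly when $b_i=\min F_i$ for every $i$. Conversely, the minima of a descending flag form such a tree. This identifies descending flags with NBC trees.

We now use the burning procedure of Ref. [15]. Start with $S=\{o\}$. A *candidate* is an unburnt edge with exactly one endpoint in $S$. While candidates exist, burn the largest and direct it away from $S$. Then either reject it, or accept it and add its other endpoint to $S$. Call a run *complete* if it reaches every vertex and burns every edge.

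Runs that reach every vertex correspond to spanning trees, through the rule "accept exactly the tree edges". Let $e$ be an edge outside the tree, and let $b$ be the least edge of the tree path between its endpoints.

- If $e<b$, then whenever $e$ is a candidate, so is a larger edge of that path. Hence $e$ is never burnt.
- If $e>b$, consider the moment when $b$ is accepted. No other path edge is then a candidate, so exactly one endpoint of $e$ lies in $S$. Hence $e$ has already been burnt.

Complete runs thus correspond to NBC trees.

A complete run directs every edge from an earlier vertex to a later one, so it gives an acyclic orientation whose only source is $o$. It accepts an edge exactly when that edge is the last one burnt among those entering its head. The orientation therefore determines the run.

Conversely, apply this acceptance rule to any acyclic orientation whose only source is $o$. The set $S$ remains closed under predecessors, and all edges inside it are burnt. The run cannot stop before reaching every vertex. Otherwise, a vertex outside $S$ with all its predecessors in $S$ would have all its incoming edges burnt, and would have been added. The run is therefore complete and reproduces the orientation.

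Each merge and each burning step takes one round. $\square$

Given $F$, the orders for which it is descending can be generated level by level. Choose one of the $\Delta_i$ edges of level $i$ and place it at the front of the list. Insert the other edges of that level, in a fixed sequence, anywhere behind it. Each admissible order arises exactly once, and their number is
$$
M_F=\prod_{i=1}^V\Delta_i\,\frac{(A_i-1)!}{A_{i-1}!}=m!\prod_{i=1}^V\frac{\Delta_i}{A_i}. \tag{10}
$$
Counting the pairs $(F,\sigma)$ with Lemma 6 gives $\sum_FM_F=m!\,r$. By (2), we conclude that $Z(1)=mr$ and $\mu_1(F)=M_F/(m!\,r)$.

Prepare all the insertion choices in uniform superposition, controlled on $F$, and convert them in place to $\sigma$. Both directions of this conversion take $O(n)$ rounds. Then apply Lemma 6 in place, controlled on $\sigma$. The state evolves as
$$
|\psi_1\rangle\longmapsto\frac1{\sqrt{m!\,r}}\sum_{\substack{F,\sigma\\ F\ \sigma\text{-descending}}}|F\rangle|\sigma\rangle
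\longmapsto|w\rangle\otimes\frac1{\sqrt{m!}}\sum_\sigma|\sigma\rangle. \tag{11}
$$
The last factor is independent of the orientation. It is erased by reversing its preparation through unrestricted insertions.

### 3.5 Total resources

*Proof of Theorem 1.* The initial preparation, the annealing and the readout (11) each take at most $\tilde O(n^{3/2})$ reversible rounds. They reuse $\tilde O(n)$ qubits, which gives the stated size, depth and width.

Every ideal subroutine preserves valid encodings and clears its workspace, so the implementation errors add. Precision $(\epsilon/n)^{C}$ in each subroutine, for a sufficiently large constant $C$, gives total error at most $\epsilon$ at polylogarithmic overhead. The schedule and all subroutines are explicit, which gives the classical construction. $\square$

*Proof of Corollary 2.* We have $r=Z(1)/Z(0)$. For consecutive schedule points $s<s'$, put $\tau=(s'-s)/2$ and use the paired ratio [23]
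$$
\frac{Z(s')}{Z(s)}=\frac{\mathbb E_{\mu_s}[e^{\tau\Phi}]}{\mathbb E_{\mu_{s'}}[e^{-\tau\Phi}]}.
$$
For both variables, the second moment divided by the squared mean is $Z(s)Z(s')/Z(s+\tau)^2$. This is at most $e^{1/4}$, by (9) and Lemma 5.

Montanaro's algorithm [24] estimates the mean of a nonnegative variable of bounded relative variance to relative error $\eta'$. It uses polylogarithmically many copies of the state and $\tilde O(1/\eta')$ reflections about it, with logarithmic overhead for a small failure probability. Apply it to the $4K$ means with $\eta'=\eta/(16K)$ and failure probability $1/(32K)$ each.

The copies cost $\tilde O(Kn^{5/2})=\tilde O(n^3)$ gates. By (8), the reflections cost
$$
\tilde O\Big(\frac{Kn}{\eta}\sum_j\Gamma_j^{-1/2}\Big)=\tilde O(n^3/\eta).\qquad\square
$$

### 3.6 Two-eloop topology with six edges

The example of Ref. [5] is the complete bipartite graph $K_{2,3}$, with $V=5$ and $m=11$. It allows a check by hand of the identity $r=\sum_F\prod_i\Delta_i/A_i$ behind the readout.

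Group the flags by the block that does not contain $o$ before the last merge. Let it have $k$ vertices from the class of size two and $l$ from the class of size three. Summing over the lower levels counts the pairs of NBC trees of the two blocks.

| $(k,l)$ | (1,0) | (0,1) | (1,1) | (1,2) | (1,3) | (2,1) | (2,2) | (2,3) |
|---|---|---|---|---|---|---|---|---|
| Number of such blocks | 2 | 3 | 6 | 6 | 2 | 3 | 3 | 1 |
| $\Delta_5$ | 4 | 3 | 5 | 6 | 7 | 7 | 6 | 5 |
| Pairs of NBC trees | 8 | 14 | 4 | 2 | 1 | 1 | 3 | 7 |

The column products add up to $506$, and $506/11=46$, in agreement with Ref. [5].

That reference fixes $q_0=1$ and keeps one configuration from each mirror pair. To obtain its target state from $|w\rangle$, flip all other edge qubits when $q_0=0$. By mirror symmetry, $q_0$ factors out in the state $|+\rangle$ and can be rotated to $|1\rangle$. This leaves the uniform superposition of the $23$ solutions.

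## 4 Conclusions

The uniform superposition of the causal configurations of any multiloop topology can be prepared with $\tilde O(n^{5/2})$ gates. This removes the exponential worst-case cost of Grover-based querying. Because the preparation is unitary, it can also replace the Hadamard layer in a further search. A property held by a fraction $p$ of the causal configurations is then found with $O(p^{-1/2})$ preparations and tests, however small $r/N$ is.

The improvement is asymptotic. For the few-loop topologies studied so far, the Grover circuits remain much smaller, and we report no simulation. We claim no exponential advantage over classical computation, since classical sampling is polynomial [9,10] and listing all configurations takes at least $r$ operations by any method. We have not shown that the exponent $5/2$ is optimal.
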